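\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{The free Lagrangians of a pair of domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We find all the continuous free Lagrangians, in the sense of Iwaniec and Onninen,
of a pair of smoothly bounded domains in any dimension, and all the smooth ones of
higher order. We deduce the best lower bound that free Lagrangians can give for the
weighted $n$-harmonic energy between annuli when $n \geq 4$, and show that it is
sharp up to the Iwaniec--Onninen threshold and nowhere beyond it.
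\\[1ex]
{\bf Keywords:} free Lagrangian, null Lagrangian, variational bicomplex,
$n$-harmonic energy\\[1ex]
{\bf MSC2020 Classification:} 30C70, 58E30, 58A20, 74B20
\end{abstract}

\section{Introduction}

In the `frictionless' problems of nonlinear elasticity and geometric function theory,
an energy $\int_X W(x,h,Dh)\,dx$ is minimized over homeomorphisms $h : X \to Y$ between
two given domains in $\R^n$, with no boundary values prescribed. To treat such problems
Iwaniec and Onninen~\cite{IO} introduced \emph{free Lagrangians}:\ these are integrands
$L(x,h,Dh)$ whose integral depends only on the homotopy class of $h$. If $L \leq W$
everywhere, with equality along a particular map, then that map minimizes the energy
in its class. Our purpose is to find all free Lagrangians, and then to use the answer
to decide how far this method can be taken.

For a general pair of domains the standard examples are $F(x)$ and $F(h) \det Dh$.
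For a pair of round annuli there are also the radial and angular examples
\[
dF(|h|) \wedge (x/|x|)^*\omega \, , \qquad dF(|x|) \wedge (h/|h|)^*\omega \, ,
\]
where $\omega$ is the volume form of the unit sphere, and variants involving a function
of both radii~\cite{Kal}. This short list has led to many sharp results; see
\cite{IO,IO2,Kal,Kal2,KO}. In their survey~\cite[Section~6]{IMO}, Iwaniec, Martin and
Onninen point out that the general examples detect the volumes of the domains but not
their shapes, and that a great many free Lagrangians remain to be discovered. We know of
no complete description in the literature, even for annuli.

There is a specific reason for wanting one. Take the annuli $1 < |x| < e^T$ and
$1 < |y| < e^{\alpha T}$, and the energy
\[
\cF(h) = \int_X \frac{|Dh|^n}{|h|^n} \, dx \, ,
\]
where matrices carry the Hilbert--Schmidt norm. It is proved in~\cite{IO}, by means of
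free Lagrangians, that the power stretching $x \mapsto |x|^{\alpha-1}x$ is always a
minimizer when $n \leq 3$. When $n \geq 4$ the proof works only up to a constant
$\alpha_n$, whereas better competitors are exhibited only from the larger value
$\sqrt{(n-1)/(n-3)}$ onwards. One may ask whether some undiscovered free Lagrangian would
settle the cases in between, or would give the true infimum for large $\alpha$.

The corresponding question for null Lagrangians, where the boundary values are fixed,
is well understood. A first-order null Lagrangian is a combination of minors of
$Dh$~\cite{BCO,OS}, and is represented by the closed form of Krupka~\cite{Kru} and
Betounes~\cite{Bet}. In higher order the representation by a closed form follows from the
exactness properties of the variational bicomplex~\cite{And,Tak,Tul}; Saunders and
Crampin~\cite{SC} construct such a form for a homogeneous null Lagrangian by applying a
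homotopy operator repeatedly. There are also relative versions of the bicomplex for a base
manifold with boundary~\cite{MV,VM}. In the present problem, however, the boundary values
are neither fixed nor arbitrary, since they must slide along $\partial Y$. Moreover the
integrand is tested only on invertible maps, and for applications it must be allowed to be
merely continuous, with the maps lying in a Sobolev space.

We shall show that the continuous free Lagrangians correspond bijectively to the continuous
closed $n$-forms on $\Xb \times \Yb$ which vanish on the products of corresponding boundary
components. The same statement holds for smooth Lagrangians of any order, apart from
uniqueness of the form, if the product is replaced by a jet space; we obtain it by carrying
out the iterative construction of a closed form twice, once in the interior and once on the
boundary. The question about $\cF$ then has a negative answer. For every
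$\alpha > \alpha_n$ we compute the best bound available from free Lagrangians of all orders,
and prove that it is strictly less than the infimum of the energy.

Section~2 describes the jet spaces we need. In Section~3 we show that closed forms of the
kind just mentioned give free Lagrangians, and Section~4 contains the lemmas required for
the converse. The classification is proved in Section~5 and applied to lower bounds in
Section~6. Section~7 comments on the scope of these results.

\section{Lagrangians for a pair of domains}

Let $X, Y \subset \R^n$, $n \geq 2$, be bounded domains with smooth boundaries. We fix an
orientation-preserving diffeomorphism $h_0 : \Xb \to \Yb$, and write $\cD$ for the set of
diffeomorphisms smoothly isotopic to it; isotopies may move the boundary. The boundary
components are numbered so that $h_0(\partial_i X) = \partial_i Y$, and we put
\[
M = \Xb \times \Yb \, , \qquad
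\Sigma = \bigcup\nolimits_i \, \partial_i X \times \partial_i Y \, .
\]
For $k \geq 1$ let $J^k$ be the space of $k$-jets $(x, y^a_I)$, $|I| \leq k$, for which
$(x,y) \in M$ and the matrix $A = (y^a_i)$ has positive determinant. Let
$B^k \subset J^k$ be the closed submanifold, lying over $\Sigma$, of jets of
orientation-preserving local diffeomorphisms from $\Xb$ to $\Yb$. By a form on $J$ we mean
a smooth form on some $J^k$, identified with its pull-backs, and similarly for $B$. The
inclusion is denoted by $\iota : B \to J$.

A \emph{Lagrangian} is a smooth function $L$ on some $J^k$, or a continuous function on
$J^1$. We call it \emph{free} if
\[
I_L(h) = \int_X L(j^k h) \, dx
\]
has the same value for all $h \in \cD$. This asks less than the definition in~\cite{IO},
where $h$ ranges over Sobolev homeomorphisms, but Theorem~5.3 will show that invariance on
$W^{1,n}$ homeomorphisms follows from it.

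Near a point of $\Sigma$ choose compatibly oriented coordinates $(x',s)$ on $\Xb$ and
$(y',\sigma)$ on $\Yb$, where $s$ and $\sigma$ are the distances to the boundaries. A local
diffeomorphism satisfies $\sigma = 0$ when $s = 0$, and its jets at the boundary are
determined by the functions
\[
\partial_s^j y'^a \big|_{s=0} \quad (j \geq 0) \, , \qquad
\partial_s^j \sigma \big|_{s=0} \quad (j \geq 1)
\]
of $x'$. Call these functions $u^c$. Then $x'$ and the tangential derivatives $u^c_I$ are
coordinates on $B$, restricted only by the inequalities $\partial_s \sigma > 0$ and
$\det(\partial y'/\partial x') > 0$. Thus both $J$ and $B$ are locally open subsets of a
jet space with $m$ independent variables, where $m = n$ for $J$ and $m = n-1$ for $B$. On
$B$ there are countably many dependent variables, but each form involves only finitely many.

On either space a form is \emph{contact} if it lies in the ideal generated by the 1-forms
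$\theta^c_I = du^c_I - u^c_{I+1_i} dx^i$, where on $J$ we take $u^c = y^c$. A form has
\emph{type} $(r,q)$ if each of its terms has $r$ factors $dx^i$ and $q$ factors
$\theta^c_I$. These notions do not depend on the coordinates, $\iota^*$ preserves type, and
each $\theta^c_I$ on $B$ is the restriction of a contact form on $J$. The exterior
derivative has a part which raises $q$ by one and a part $\dH = dx^i \wedge D_i$ which
raises $r$ by one, the $D_i$ being the total derivatives. Integration by parts writes a
form of type $(m,1)$, over a chart, as
\begin{equation}
\sum\nolimits_c E_c \, \theta^c \wedge dx^1 \wedge \cdots \wedge dx^m + \dH \mu \, .
\label{parts}
\end{equation}
For the form $d(L\,dx)$ on $J$ the $E_c$ are the Euler--Lagrange expressions of $L$.

\textbf{Lemma 2.1}\\
\textit{Let $\phi$ be a form of type $(r,q)$ on $J$ or on $B$, with $q \geq 1$. Suppose
either that $r < m$ and $\dH \phi = 0$, or that $r = m$ and $\phi$ is $\dH$-exact over each
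chart. Then $\phi = \dH \eta$ for a globally defined form $\eta$ of type $(r-1,q)$; in
particular $\phi = 0$ if $r = 0$.}

\textbf{Proof}\\
This is the exactness of the interior rows of the variational
bicomplex~\cite{And,Tak,Tul}; we recall the argument to show that it applies to our spaces.
Over a chart let $S^i$ be the derivation which annihilates functions and the $dx^j$, and
which sends $\theta^c_I$ to $I(i)\,\theta^c_{I-1_i}$. On forms of type $(0,q)$ the $S^i$
commute, are locally nilpotent, and satisfy $[S^i, D_j] = q\,\delta^i_j$. A representation
of these commutation relations with locally nilpotent $S^i$ is the free
$\R[D_1,\ldots,D_m]$-module on the common kernel of the $S^i$. So $\dH$ is the Koszul
differential of a free module, and is exact in degrees $r < m$.

This suffices for $J$, which has a single chart. On $B$ the forms of type $(r,q)$ define a
fine sheaf $\mathcal{A}^r$ over the compact manifold $\Sigma$, and the sequence
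\[
0 \to \mathcal{A}^0 \to \cdots \to \mathcal{A}^{m-1} \to \dH \mathcal{A}^{m-1} \to 0
\]
is exact. By induction from the left all its kernel sheaves are acyclic, so the sequence of
global sections is exact as well. \qed

\section{Free Lagrangians arising from closed forms}

If $\Omega$ is an $n$-form on $J$, write $L_\Omega \, dx$ for its component of type
$(n,0)$, so that $(jh)^*\Omega = L_\Omega(jh)\,dx$. Suppose that $d\Omega = 0$ and
$\iota^*\Omega = 0$. For an isotopy $h_t$ the map $(x,t) \mapsto j_x h_t$ takes
$\partial X \times [0,1]$ into $B$, and so Stokes' theorem shows that $L_\Omega$ is free.
For example, if $n = 2$ and $f$ is a smooth function on $\Xb$ which is constant on each
boundary curve, then $df \wedge d\arg h_z$ is a free Lagrangian of second order.

When $\Omega$ is a form on $M$ we can say more. Let $\Gamma_h(x) = (x,h(x))$, so that
$\Gamma_h^*\Omega = L_\Omega(x,h,Dh)\,dx$ with
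\[
L_\Omega(x,y,A) = \Omega_{(x,y)}\big( (e_1,Ae_1), \ldots, (e_n,Ae_n) \big) \, .
\]
This is defined for every matrix $A$. It is a linear combination of the minors of $A$,
including the empty minor $1$, and the coefficients are, up to sign, the components of
$\Omega$. We call $\Omega$ a \emph{relative cocycle} if it is continuous on $M$, is closed
on $X \times Y$ in the sense of distributions, and has zero pull-back to $\Sigma$.

\textbf{Lemma 3.1}\\
\textit{A continuous form on $M$ which is closed on $X \times Y$ is a uniform limit of
smooth closed forms on $M$. Its integral over the boundary of any smooth chain in $M$ is
therefore zero.}

\textbf{Proof}\\
The flows of inward-pointing vector fields on $\Xb$ and $\Yb$ give smooth maps
$\varphi_\delta : M \to X \times Y$ which tend to the identity in $C^1$. Thus
$\varphi_\delta^*\Omega \to \Omega$ uniformly. For fixed $\delta$, mollify $\Omega$ near
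the compact set $\varphi_\delta(M)$ and pull back the result. \qed

Say that a continuous map $h : X \to Y$ is \emph{admissible} if the distance from $h(x)$
to $\partial_i Y$ tends to zero as $x \to \partial_i X$, for each $i$. A homotopy is
admissible if this holds uniformly in the parameter. Since collars of the boundary
components are connected, every proper homotopy starting at an admissible map is
admissible. This includes homotopies through homeomorphisms, which are proper by invariance
of domain.

\textbf{Lemma 3.2}\\
\textit{If $\Omega$ is a relative cocycle, and if $h, h' \in W^{1,n}(X,\R^n)$ are
admissibly homotopic, then $\int_X \Gamma_h^*\Omega = \int_X \Gamma_{h'}^*\Omega$.}

\textbf{Proof}\\
The collars identify a neighbourhood of $\Sigma$ in $M$ with the product of $\Sigma$ and a
neighbourhood of the origin in the quadrant $s, \sigma \geq 0$. Let $N_\varepsilon$ be its
subset $s + \sigma < \varepsilon$. Take a smooth function $\chi : [0,\infty) \to [0,1]$
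equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and define
$\Phi_\varepsilon : M \to M$ by
\[
(s,\sigma) \mapsto \chi\big( (s+\sigma)/\varepsilon \big) \, (s,\sigma)
\]
on $N_{2\varepsilon}$, and by the identity elsewhere. The derivatives of $\Phi_\varepsilon$
are bounded independently of $\varepsilon$, and
$\Phi_\varepsilon(N_\varepsilon) \subset \Sigma$. So the forms
$\Omega_\varepsilon = \Phi_\varepsilon^*\Omega$ are uniformly bounded, vanish on
$N_\varepsilon$, and tend to $\Omega$ at each point of $X \times Y$. The minors of $Dh$ and
$Dh'$ are integrable; by dominated convergence it is enough to prove the equality for
$\Omega_\varepsilon$.

Let $H$ be the homotopy, taken to be stationary near its ends. Choose a smooth domain $X'$
with compact closure in $X$ such that $(x,H(x,t)) \in N_{\varepsilon/2}$ whenever
$x \notin X'$. Mollification gives smooth homotopies
$H^\delta : \overline{X'} \times [0,1] \to Y$ tending uniformly to $H$, whose end maps tend
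to $h$ and $h'$ in $W^{1,n}(X')$. For small $\delta$ the chain
$(x,t) \mapsto \Phi_\varepsilon(x,H^\delta(x,t))$ takes $\partial X' \times [0,1]$ into
$\Sigma$. By Lemma~3.1 the integrals of $\Omega_\varepsilon$ over the graphs of the two end
maps are equal, and we let $\delta \to 0$. \qed

It remains to show that these constructions account for every free Lagrangian.

\section{Auxiliary results}

We must first check that the diffeomorphisms in $\cD$ are plentiful enough to test a
Lagrangian.

\textbf{Lemma 4.1}\\
\textit{Every point of $J^k$ over $X \times Y$, and every point of $B^k$, is the $k$-jet of
an element of $\cD$.}

\textbf{Proof}\\
Fix $x \in \Xb$, and let $F$ be the manifold of those jets in the statement which have
source $x$. It is a bundle with connected fibres over $Y$, or over $\partial_i Y$ if
$x \in \partial_i X$, and so is connected. The flows of vector fields on $\Yb$ tangent to
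$\partial Y$ generate a group which acts by composition on both $F$ and $\cD$.

A curve in $F$ may be written as $j^k_x g_t$, where the $g_t$ are local diffeomorphisms
from $\Xb$ to $\Yb$:\ take Taylor polynomials, using the coordinates of Section~2 if $x$ is
a boundary point. Its initial tangent is induced by the vector field
$\dot{g}_0 \circ g_0^{-1}$, cut off away from $g_0(x)$, and this field is tangent to
$\partial Y$. The orbits are therefore open. So there is only one, and it contains
$j^k_x h_0$. \qed

In particular, if $L$ is free and is smooth over an open subset of $M$, then its
Euler--Lagrange expressions vanish there. At interior points this follows by making small
compactly supported variations of elements of $\cD$, and at the others by continuity.

The next lemma is the iteration which produces a closed form from a null Lagrangian
(compare~\cite{And,SC,Tak}), stated so that it can also be used on $B$.

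\textbf{Lemma 4.2}\\
\textit{Let $\phi$ be a closed contact $p$-form on $J$ or on $B$, with $p \leq m+1$. If
$p = m+1$, suppose also that the coefficients $E_c$ in~(\ref{parts}) of its component of
type $(m,1)$ vanish in every chart. Then $\phi = d\eta$ for some contact form $\eta$.}

\textbf{Proof}\\
Let $\phi_q$, of type $(p-q,q)$, be the component of $\phi$ with least $q$. Then
$\dH\phi_q = 0$, because this is the lowest component of $d\phi$. Lemma~2.1 gives
$\phi_q = \dH\eta_q$; the extra hypothesis covers the only case in which $p - q = m$. The
form $\phi - d\eta_q$ is closed, and its components all have contact degree greater than
$q$. We repeat the argument until the remainder has type $(0,p)$, when it vanishes by
Lemma~2.1, and we put $\eta = \sum \eta_q$. \qed

\textbf{Lemma 4.3}\\
\textit{Let $U$ and $V$ be finite-dimensional vector spaces, and let $\psi$ be an
alternating form of degree $\dim U + 1$ on $U \oplus V$. Suppose that, for each $v \in V$,
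the form $i_v\psi$ vanishes on the graphs of all linear maps in a non-empty open subset of
$\operatorname{Hom}(U,V)$. Then $\psi = 0$.}

\textbf{Proof}\\
The value of $i_v\psi$ on the graph of $A$ is a combination of the minors of $A$, with the
components of $i_v\psi$ as coefficients up to sign. Distinct minors are linearly
independent polynomials, so $i_v\psi = 0$. Thus $\psi$ is the pull-back of a form on $U$,
which is zero because of its degree. \qed

Part~(a) of the last lemma is classical~\cite{BCO,OS}; we include the proof because our
matrices are restricted to have positive determinant.

\textbf{Lemma 4.4}\\
\textit{Let $L$ be smooth on the part of $J^k$ over an open set $O \subset M$, with
vanishing Euler--Lagrange expressions.\\
{\rm (a)} If $k = 1$ then $L = L_\Omega$ for a unique smooth closed $n$-form $\Omega$ on
$O$.\\
{\rm (b)} If $L \leq W$ for some function $W$ on $J^1$ then $L$ is of first order.}

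\textbf{Proof}\\
The terms of order $2k$ in the Euler--Lagrange expressions give
\begin{equation}
\sum_{|I|=|K|=k} \frac{\partial^2 L}{\partial y^a_I \, \partial y^b_K} \, \xi^{I+K} = 0
\qquad \text{for all $a$, $b$ and $\xi \in \R^n$.}
\label{symbol}
\end{equation}
Let $k = 1$. Then each derivative
$\partial^r L / \partial y^{a_1}_{i_1} \cdots \partial y^{a_r}_{i_r}$ is skew-symmetric in
the indices $i$, and consequently in the indices $a$. It vanishes when $r > n$. As the
matrices of positive determinant form a connected set, $L$ is a polynomial in $A$, and the
skew-symmetry of its Taylor coefficients says that it is a combination of minors. So
$L = L_\Omega$ for a unique $\Omega$. By Cartan's formula the Euler--Lagrange expressions
of $L_\Omega$ satisfy $E_a v^a dx = \Gamma_h^*(i_v d\Omega)$ for vectors $v$ tangent to the
second factor, and Lemma~4.3 gives $d\Omega = 0$.

If $k \geq 2$, equation~(\ref{symbol}) shows that $L$ is affine along each line
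$y^a_I + \tau v^a \xi^I$, $|I| = k$, $\tau \in \R$. The whole line lies in $J^k$ and $W$ is
constant on it, so if $L \leq W$ then $L$ is constant on it too. The directions
$v^a\xi^I$ span the space of $k$-th derivatives. Thus $L$ has order $k-1$, and (b) follows
by induction. \qed

\section{The classification}

We begin with smooth Lagrangians of arbitrary order.

\textbf{Theorem 5.1}\\
\textit{A smooth Lagrangian $L$ is free if and only if $L = L_\Omega$ for an $n$-form
$\Omega$ on $J$ satisfying $d\Omega = 0$ and $\iota^*\Omega = 0$.}

\textbf{Proof}\\
Sufficiency was shown in Section~3, so let $L$ be free. Its Euler--Lagrange expressions
vanish, and Lemma~4.2 on $J$ gives a contact form $\eta$ with $d(L\,dx) = d\eta$. The form
$\Omega_0 = L\,dx - \eta$ is closed, and $L_{\Omega_0} = L$.

Now $\phi = \iota^*\Omega_0$ is a closed $n$-form on $B$, and it is contact because
$m = n-1$ there. We claim that it satisfies the remaining hypothesis of Lemma~4.2. Take
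$h \in \cD$, let $v$ be a vector field on $\Yb$ tangent to $\partial Y$, and let $g_t$ be
its flow. The prolongation $V$ of $v$ is tangent to $B$. As $\Omega_0$ is closed,
\[
0 = \frac{d}{dt}\Big|_{t=0} I_L(g_t \circ h) = \int_{\partial X} (jh)^* (i_V \phi) \, .
\]
Only the component of $\phi$ of type $(m,1)$ contributes, since the contractions of the
others are contact. Suppose that $v$ is supported so near a point $h(x)$, $x \in \partial X$,
that we may work in one chart, and write this component as in~(\ref{parts}). Contraction
with $V$ anticommutes with $\dH$, so the term $\dH\mu$ contributes the integral of an exact
form with compact support. We are left with
\[
\int_{\partial X} \sum\nolimits_c E_c(jh) \, \delta u^c \, dx' = 0 \, ,
\]
where the $\delta u^c$ are the corresponding normal derivatives of the components of
$v \circ h$. Any finite number of these may be prescribed as arbitrary smooth functions of
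small support. Therefore $E_c(jh) = 0$, and by Lemma~4.1 the $E_c$ vanish identically, as
claimed.

Lemma~4.2, applied this time on $B$, gives a contact form $\zeta$ with $\phi = d\zeta$.
Locally $\zeta = \sum \theta^c_I \wedge \zeta^I_c$. Extend each $\theta^c_I$ to a contact
form on $J$, extend the $\zeta^I_c$ arbitrarily, and combine the results by a partition of
unity on $M$. This gives a contact form $\widetilde\zeta$ on $J$ with
$\iota^*\widetilde\zeta = \zeta$. Then $\Omega = \Omega_0 - d\widetilde\zeta$ is closed and
satisfies $\iota^*\Omega = 0$; and $L_\Omega = L$ because $d\widetilde\zeta$ is contact.
\qed

Call $L$ \emph{trivial} if $L\,dx = \dH\mu$ for a form $\mu$ of type $(n-1,0)$ with
$\iota^*\mu = 0$. In other words, $L$ is the total divergence of a current having no flux
through the boundary.

\textbf{Corollary 5.2}\\
\textit{The quotient of the space of smooth free Lagrangians of all orders by the trivial
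ones is isomorphic to the finite-dimensional space $H^n(J^1,B^1;\R)$.}

\textbf{Proof}\\
The projections $J^k \to J^1$ and $B^k \to B^1$ are bundles with contractible fibres, so
the forms on $J$ annihilated by $\iota^*$ compute $H^*(J^1,B^1;\R)$. This is
finite-dimensional because $J^1$ and $B^1$ retract onto $M \times SO(n)$ and onto an
$SO(n-1)$-bundle over $\Sigma$. In view of Theorem~5.1 we need only show, for $\Omega$ as
there, that $L_\Omega$ is trivial exactly when $\Omega = d\eta$ with $\iota^*\eta = 0$.

Given such an $\eta$, we take $\mu$ to be its component of type $(n-1,0)$. Conversely,
given $\mu$, the form $\Omega - d\mu$ is closed and contact, and so equals $d\eta'$ with
$\eta'$ contact by Lemma~4.2. Then $\iota^*\eta'$ is closed and contact, and so equals
$d\zeta$ by the same lemma. Extend $\zeta$ to a form $\widetilde\zeta$ on $J$ and put
$\eta = \mu + \eta' - d\widetilde\zeta$. \qed

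We now come to the Lagrangians of Iwaniec and Onninen.

\textbf{Theorem 5.3}\\
\textit{For a continuous function $L(x,y,A)$ on $J^1$ the following are equivalent:\\
{\rm (a)} $L$ is free;\\
{\rm (b)} $L = L_\Omega$ for a relative cocycle $\Omega$, which is then unique;\\
{\rm (c)} $L$ has a continuous extension to all matrices $A$ whose integral is constant on
each admissible homotopy class of maps in $W^{1,n}(X,\R^n)$.}

\textbf{Proof}\\
Lemma~3.2 shows that (b) implies (c), and (c) plainly implies (a). Suppose that (a) holds.

Fix $(x_0,y_0) \in X \times Y$. Take smooth functions $\chi_1$ and $\chi_2$, compactly
supported in $X$ and $Y$, and equal to $1$ on neighbourhoods $O_1$ of $x_0$ and $O_2$ of
$y_0$. For small $p, q \in \R^n$ and for matrices $G$ near the identity, the maps
\[
f(x) = x + \chi_1(x) p \, , \qquad
g(y) = y + \chi_2(y) \big( q + (G-1)(y-y_0) \big)
\]
are diffeomorphisms isotopic to the identity. The Lagrangian
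\[
L\big( f(x), \, g(y), \, Dg(y) \, A \, Df(x)^{-1} \big) \det Df(x)
\]
has integral $I_L(g \circ h \circ f^{-1})$, and so is free. Over $O = O_1 \times O_2$ it
equals
\[
L\big( x+p, \, y_0 + q + G(y-y_0), \, GA \big) \, .
\]
Let $L^\varepsilon$ be the average of these Lagrangians against a smooth approximate
identity in $(p,q,G)$. It is free, and it tends locally uniformly to $L$. As $A$ is
invertible we may use the three arguments just displayed as the variables of integration,
which shows that $L^\varepsilon$ is smooth over $O$. Its Euler--Lagrange expressions
therefore vanish over $O$, and by Lemma~4.4 it is given there by a closed form
$\Omega^\varepsilon$.

The minors are linearly independent on the matrices of positive determinant. So the
components of any $n$-form $\Omega$ are fixed linear combinations of the values of
$L_\Omega$ at finitely many such matrices. Use these combinations of the values of $L$ to
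define a continuous form $\Omega$ on $M$. Then $\Omega^\varepsilon \to \Omega$ locally
uniformly on $O$, so that $\Omega$ is closed and $L = L_\Omega$ over $O$. The point
$(x_0,y_0)$ was arbitrary; thus $\Omega$ is closed on $X \times Y$, and by continuity
$L = L_\Omega$ on the whole of $J^1$. The same observation proves uniqueness.

Finally we verify the boundary condition. With $h$, $v$ and $g_t$ as in the proof of
Theorem~5.1, Lemma~3.1 gives
\[
0 = I_L(g_\tau \circ h) - I_L(h)
= \int_0^\tau \int_{\partial X} \Gamma_{g_t \circ h}^* (i_v \Omega) \, dt \, .
\]
The inner integral is continuous in $t$, and so vanishes at $t = 0$. Since $v$ may be
multiplied by any smooth function, $\Gamma_h^*(i_v\Omega)$ pulls back to zero at each point
of $\partial X$. Now let $(x,y) \in \Sigma$. By Lemma~4.1 we may arrange that $h(x) = y$
and that $Dh(x)$ induces any given orientation-preserving isomorphism
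$T_x\partial X \to T_y\partial Y$. Lemma~4.3, applied to these two tangent spaces, shows
that $\Omega$ has zero pull-back to $\Sigma$. \qed

The free Lagrangians thus depend on $h_0$ only through the way it pairs the boundary
components. The relative de~Rham theorem gives the following explicit list of the smooth
ones.

\textbf{Corollary 5.4}\\
\textit{Let the smooth relative cocycles $\Omega_1, \ldots, \Omega_N$ represent a basis of
$H^n(M,\Sigma;\R)$. The smooth first-order free Lagrangians are exactly the expressions
\[
d(\Gamma_h^*\eta) + \sum_{j=1}^N c_j \, \Gamma_h^*\Omega_j \, ,
\]
where $c_j \in \R$ and $\eta$ is any smooth $(n-1)$-form on $M$ with zero pull-back to
$\Sigma$.} \qed

For a pair of balls, or a pair of annuli, the exact sequence of $(M,\Sigma)$ gives $N = 2$,
and the two extra terms may be taken to be $dx$ and $\det Dh \, dx$.

\section{Lower bounds for energies}

Given a continuous energy density $W$ on $J^1$, the best lower bound which free Lagrangians
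provide for the class of $h_0$ is
\[
\Lambda(W) = \sup \{ I_L(h_0) : \text{$L$ is free, of any order, and $L \leq W$} \} \, .
\]
By Lemma~4.4(b) and Theorem~5.3, only the Lagrangians of relative cocycles occur here.

Let $X$ and $Y$ be the annuli of the Introduction, and let $h_0$ be the power stretching.
Put $t = \log|x|$ and $\rho = \log|y|$, so that $M = R \times \Sph \times \Sph$, where
$R = [0,T] \times [0,\alpha T]$ and $\Sph$ is the unit sphere. Write $\omega_1$ and
$\omega_2$ for the volume forms of the two spheres, and $|\Sph|$ for their volume.

\textbf{Lemma 6.1}\\
\textit{When $n \geq 3$ the relative cocycles invariant under $SO(n) \times SO(n)$ are the
forms
\[
dP \wedge \omega_1 + dQ \wedge \omega_2 \, , \qquad P, Q \in C^1(R) \, .
\]}
\textbf{Proof}\\
The invariant forms on a sphere are spanned by $1$ and the volume form. An invariant
$n$-form on $M$ is therefore $\beta_1 \wedge \omega_1 + \beta_2 \wedge \omega_2$, where
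$\beta_1$ and $\beta_2$ are 1-forms on $R$. It is closed exactly when they are, and its
pull-back to $\Sigma$ is always zero. \qed

Give the annuli their cylinder metrics. Let $Z$ be the matrix of $Dh$ in oriented
orthonormal frames beginning with $\partial_t$ and $\partial_\rho$, and let $Z'$ be the
block obtained by deleting its first row and column. Relative to the volume form
$dt \wedge \omega_1$, the density of $\cF$ is $|Z|^n$, and the Lagrangian of Lemma~6.1 is
\begin{equation}
P_t + P_\rho Z_{11} + Q_t \det Z' + Q_\rho \det Z \, .
\label{inv}
\end{equation}

For the annuli we assume from now on that $n \geq 4$. Put
\[
\psi(u) = \big( 1 + (n-1)u \big)^{n/2-1} (1-u) \, .
\]
Then $\psi(0) = 1$, $\psi'(0) > 0$ and $\psi(1) = 0$, and $\log\psi$ is strictly concave on
$[0,1)$. There is thus a unique $\alpha_n > 1$ with $\psi(\alpha_n^{-2}) = 1$; this is the
constant of~\cite{IO}. We have $\psi > 1$ on $(0,\alpha_n^{-2})$, and $\psi$ is strictly
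decreasing thereafter. For $1 \leq \gamma \leq \alpha_n$ put
$\lambda = \psi(\gamma^{-2}) \in [0,1]$. The function
\[
b \mapsto b^{1-n} \big( (1+(n-1)b^2)^{n/2} - \lambda \big) \, , \qquad b > 0 \, ,
\]
has derivative $(n-1)b^{-n}(\lambda - \psi(b^2))$, and so attains its minimum
$c(\gamma) > 0$ only at $b = 1/\gamma$. By homogeneity
\begin{equation}
\big( a^2 + (n-1)b^2 \big)^{n/2} \geq \lambda a^n + c(\gamma) \, a b^{n-1}
\qquad (a, b \geq 0) \, .
\label{ineq}
\end{equation}
For $a > 0$ equality holds exactly when $a = \gamma b$, or when $b = 0$ and
$\gamma = \alpha_n$. Write $c_n = c(\alpha_n)$; for instance $\alpha_4 = \sqrt{3/2}$ and
$c_4 = 6\sqrt{6}$. Finally define
\[
\kappa(a) =
\begin{cases}
(a^2 + n - 1)^{n/2} & 0 < a \leq \alpha_n \, , \\
a^n + c_n a & a \geq \alpha_n \, ,
\end{cases}
\]
and note that $\kappa(a) < (a^2+n-1)^{n/2}$ when $a > \alpha_n$.

\textbf{Lemma 6.2}\\
\textit{Let $W$ have density $w(t,\rho)|Z|^n$, with $w$ continuous and positive. For every
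radial diffeomorphism in $\cD$, given by a function $\rho(t)$,
\[
\Lambda(W) \leq |\Sph| \int_0^T w(t,\rho(t)) \, \kappa(\rho'(t)) \, dt \, .
\]}
\textbf{Proof}\\
Let $\Omega$ be a relative cocycle with $L_\Omega \leq W$. The connected group
$SO(n) \times SO(n)$ preserves $W$ and $\cD$. Averaging $\Omega$ over it therefore preserves
both the inequality and the value of the integral, and we may assume that the Lagrangian
is~(\ref{inv}). Let dots denote derivatives along the curve $(t,\rho(t))$, and put
$a = \rho'(t)$. Evaluating at $Z = \diag(a,b,\ldots,b)$ gives
\[
\dot{P} + b^{n-1} \dot{Q} \leq w \, \big( a^2 + (n-1)b^2 \big)^{n/2}
\qquad \text{for all } b > 0 \, .
\]
If $a \leq \alpha_n$, take $b = 1$ to obtain $\dot{P} + \dot{Q} \leq w\,\kappa(a)$. If
$a > \alpha_n$, first let $b \to 0$ and then take $b = a/\alpha_n > 1$, giving
\[
\dot{P} \leq w a^n \, , \qquad
\dot{P} + b^{n-1}\dot{Q} \leq w \, (a^n + c_n a b^{n-1}) \, .
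\]
Adding these with weights $1 - b^{1-n}$ and $b^{1-n}$ again gives
$\dot{P} + \dot{Q} \leq w\,\kappa(a)$. But the integral of~(\ref{inv}), computed on the
radial map, is $|\Sph| \int_0^T (\dot{P} + \dot{Q}) \, dt$. \qed

In the next theorem $\inf\cF$ is taken over the $W^{1,n}$ homeomorphisms admissibly
homotopic to $h_0$. The case $\alpha \leq \alpha_n$ is due to Iwaniec and
Onninen~\cite{IO}, as is the use of inequalities of the type~(\ref{ineq}).

\textbf{Theorem 6.3}\\
\textit{Let $n \geq 4$, and let $W$ be the density of $\cF$. For every $\alpha > 0$,
\[
\Lambda(W) = |\Sph| \, T \, \kappa(\alpha) \, .
\]
This is equal to $\inf\cF$ if $\alpha \leq \alpha_n$, and is strictly less than $\inf\cF$
if $\alpha > \alpha_n$.}

\textbf{Proof}\\
Lemma~6.2 with $\rho = \alpha t$ gives $\Lambda(W) \leq |\Sph| T \kappa(\alpha)$. For the
opposite inequality we construct a Lagrangian $L_0$ of the form~(\ref{inv}), with constant
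coefficients, which satisfies $L_0 \leq |Z|^n$ for every matrix $Z$ and which equals
$\kappa(\alpha)$ at $\diag(\alpha,1,\ldots,1)$. Let $a$ be the length of the first column
of $Z$, and define $b \geq 0$ by $|Z|^2 = a^2 + (n-1)b^2$. Hadamard's inequality and the
inequality of the means give
\[
Z_{11} \leq a \, , \qquad \det Z' \leq b^{n-1} \, , \qquad \det Z \leq a b^{n-1} \, .
\]
If $\alpha \geq 1$ we use~(\ref{ineq}) with $\gamma = \min\{\alpha,\alpha_n\}$, together
with the tangent line to $a^n$ at $\alpha$, and take
\[
L_0 = \lambda \big( n\alpha^{n-1} Z_{11} - (n-1)\alpha^n \big) + c(\gamma) \det Z \, .
\]
If $\alpha < 1$, let $\nu + \nu' a$ be the tangent line at $\alpha$ to the convex function
$(a^2+n-1)^{n/2}$. Here $\nu' > 0$ and
$\nu = (n-1)(1-\alpha^2)(\alpha^2+n-1)^{n/2-1} > 0$. Then
$|Z|^n \geq \nu b^n + \nu' a b^{n-1}$, and $(n-1)b^n \geq n b^{n-1} - 1$, so we may take
\[
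L_0 = \nu \, \frac{n \det Z' - 1}{n-1} + \nu' \det Z \, .
\]
This proves the formula for $\Lambda(W)$, and Lemma~3.2 shows that
$\Lambda(W) \leq \inf\cF$. If $\alpha \leq \alpha_n$ then $\cF(h_0) = \Lambda(W)$.

Now let $\alpha > \alpha_n$, so that $\lambda = 1$, and put
$\Delta(Z) = |Z|^n - L_0(Z) \geq 0$ and $b_* = \alpha/\alpha_n > 1$. The cases of equality
above show that $\Delta(Z) = 0$ only if
\begin{equation}
Z = \diag(\alpha, Z') \, , \qquad Z' = 0 \ \text{ or } \ Z' \in b_* \, SO(n-1) \, .
\label{zero}
\end{equation}
Putting $a = b = 1$ in~(\ref{ineq}) gives $c_n < n^{n/2}$. As
$\det Z \leq n^{-n/2}|Z|^n$, it follows that $|Z|^n \leq C(1 + \Delta(Z))$ for some
constant $C$.

Suppose that $\cF(h_j) \to \Lambda(W)$ for a sequence of homeomorphisms in the class. Then
$\Delta(Z_j) \to 0$ in $L^1$, so the functions $|Dh_j|^n$ are uniformly integrable. A
subsequence converges weakly in $W^{1,n}$, and almost everywhere, to a map $h : X \to \Yb$.
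Under weak convergence in $W^{1,n}$ all minors converge in the sense of
distributions~\cite{IM}, and uniform integrability makes this convergence weak in $L^1$.
The Lagrangians $L_0$ and $\det Z$ are combinations of minors with coefficients continuous
on $M$, so their integrals pass to the limit. Also $Dh_j/|h_j|$ tends weakly to $Dh/|h|$ in
$L^n$, so that $\cF(h) \leq \Lambda(W)$. Hence $\Delta(Z) = 0$ almost everywhere for the
map $h$, and $\det Z$ has integral $\alpha T |\Sph|$.

By~(\ref{zero}) the angular part $u = h/|h|$ is independent of $t$, and is a Lipschitz map
$\Sph \to \Sph$ whose derivative is almost everywhere either zero or $b_*$ times an
orientation-preserving isometry. The value of the integral of $\det Z$ shows that the second
alternative occurs on a set of measure $b_*^{1-n}|\Sph|$. So both alternatives occur on
sets of positive measure.

We now use Liouville's theorem in the form due to Gehring and Reshetnyak (see~\cite{IM}):\
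if $l \geq 3$, a $W^{1,l}_{\mathrm{loc}}$ map from a domain in $\R^l$ to $\R^l$, whose
derivative is almost everywhere a non-negative multiple of a rotation, is constant or is the
restriction of a M\"{o}bius transformation. Applied in stereographic charts, with
$l = n-1$, this shows that $u$ is smooth. But then $|Du|$ is a continuous function on $\Sph$
taking exactly two values, which is impossible. \qed

The unweighted energy has $w = e^{n\rho}$, and so Lemma~6.2 also gives the following.

\textbf{Corollary 6.4}\\
\textit{Let $n \geq 4$ and $W = |Dh|^n$. If a radial diffeomorphism $h \in \cD$ has
$\rho' > \alpha_n$ at some point, then $\Lambda(W) < \int_X |Dh|^n dx$.} \qed

In the plane there is an obstruction of a different, topological, kind.

\textbf{Theorem 6.5}\\
\textit{Let $X$ and $Y$ be plane domains with at least four boundary curves, and let
$W = |Dh|^2$. There is a sequence of isotopy classes of diffeomorphisms on which
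$\Lambda(W)$ is constant, while the infimum of the energy over the corresponding homotopy
classes tends to infinity.}

\textbf{Proof}\\
By Theorem~5.3 and Lemma~3.1, $\Lambda(W)$ depends only on the class of the graph of $h_0$
in $H_2(M,\Sigma)$. Let $\Pi$ be the group of isotopy classes of orientation-preserving
diffeomorphisms of $\Yb$ which preserve each boundary curve. It acts trivially on the
homology of $\Yb$ and of $\partial Y$, and hence on the outer terms of the exact sequence
\[
H_2(M) \to H_2(M,\Sigma) \to H_1(\Sigma) \, .
\]
On the middle term, therefore, $(g_*-1)(g'_*-1) = 0$ for all $g, g' \in \Pi$. So $g_*$ and
$g'_*$ commute, and $\Lambda(W)$ is the same for all the classes of $g \circ h_0$ with $g$
in the commutator subgroup. This subgroup is infinite, because $\Pi$ maps onto a free group
of rank two~\cite{FM}.

It remains to see that only finitely many of these classes contain a map of energy at most
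$E$. By the Alexander method~\cite{FM} there are finitely many simple closed curves in $X$
such that the free homotopy classes of their images determine the isotopy class of a
diffeomorphism up to finitely many choices. Foliate a neighbourhood of each curve by
parallel curves. By Fubini's theorem and the Cauchy--Schwarz inequality, a continuous map
of energy at most $E$ takes one of the parallel curves to a loop of length at most
$C\sqrt{E}$. The compact surface $\Yb$ has only finitely many free homotopy classes of such
loops. \qed

\section{Discussion}

Two matters deserve comment:\ the hypotheses of the classification, and the meaning of the
results on lower bounds.

We have assumed that the domains are smooth with diffeomorphic closures, and that the
Lagrangian is continuous up to the boundary. Some of the examples in the literature, such as
$F(x)$ and $F(h)\det Dh$, remain free when $F$ is merely integrable. They are limits of
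continuous examples, but we have not classified measurable integrands as such. For these,
and for irregular domains, the pull-back of $\Omega$ to $\Sigma$ has no immediate meaning,
and the boundary condition would need a different formulation.

As for lower bounds, Theorem~6.3 shows that $\alpha_n$ is not an artefact of the particular
Lagrangians chosen in~\cite{IO}. An invariant free Lagrangian is affine in the tangential
Jacobian $b^{n-1}$, and so cannot distinguish the power stretching from a fictitious
deformation which collapses part of each sphere and dilates the remainder conformally. When
$n \leq 3$ the energy density is a convex function of $b^{n-1}$, and such a deformation
gains nothing. When $n \geq 4$ and $\alpha > \alpha_n$ it has lower energy, and what rules
it out is Liouville's theorem. We have not determined $\inf\cF$ in this range; we have shown
that no pointwise comparison with free Lagrangians can do so.

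The obstruction in Theorem~6.5 arises because a relative cocycle detects only the homology
class of a graph. One could retain the homotopy class by allowing closed forms on a covering
space of $M$, that is, by allowing Lagrangians which depend also on a path from $h_0(x)$ to
$h(x)$. It would be interesting to know for which energies these multi-valued Lagrangians
give sharp bounds.

\end{document}
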